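\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}

\title{The left tail of the free energy in the O'Connell-Yor polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

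\begin{abstract}
We prove a large deviation principle with normalization $n^2$ for the free energy of the O'Connell-Yor polymer and compute its rate function. The same function gives the logarithmic asymptotics of the entire left tail beyond the Tracy-Widom window, at every temperature and in every direction. The proof couples the polymer to a GUE matrix with an external source and solves an associated Hamilton-Jacobi equation explicitly.
\end{abstract}

\section{Introduction}

The semi-discrete directed polymer of O'Connell and Yor \cite{OY01} is an exactly solvable positive temperature model in the KPZ universality class. Given independent standard Brownian motions $B_1,B_2,\dots$, its point-to-point partition function is
\begin{align}\label{Zdef}
Z_{1,N}(0,t)=\int_{0=t_0<t_1<\dots<t_N=t}\exp\Big[\sum_{i=1}^N B_i(t_{i-1},t_i)\Big]\,dt_1\cdots dt_{N-1}.
\end{align}
By Brownian scaling, a change of temperature amounts to a change of $t$, so we do not carry a temperature parameter.

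The typical behavior of $\log Z_{1,\lfloor ns\rfloor}(0,nt)$ is well understood. Moriarty and O'Connell \cite{MO07} found the limiting free energy $\rho(s,t)$, Sepp\"al\"ainen and Valk\'o \cite{SV10} studied the fluctuation exponents, and Borodin, Corwin, and Ferrari \cite{BCF14}, building on \cite{O12}, proved Tracy-Widom fluctuations on the scale $n^{1/3}$. Janjigian \cite{Jan15} computed all real moment Lyapunov exponents and proved a large deviation principle with normalization $n$. His rate function is infinite to the left of $\rho(s,t)$, so it does not say how unlikely a low free energy is. He left this question open and suggested that the correct normalization is $n^2$, as in Brownian directed percolation. The best left tail estimates we know of are due to Landon and Sosoe \cite{LS24}. They bound the probability of a deviation of size $xn^{1/3}$ above and below by expressions of the form $e^{-\mathrm{const}\cdot x^3}$, with different constants, in a range of $x$ that stops short of $n^{2/3}$ by logarithmic factors.

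Our main results are Theorems \ref{thm:tail} and \ref{thm:finite}. The first gives the logarithm of the left tail probability to leading order for every deviation much larger than $n^{1/3}$, in terms of one explicit function. It contains the large deviation principle with normalization $n^2$, as well as the sharp constant throughout the moderate deviation regime. The second is a finite size estimate, with logarithmic errors, which holds for all $N$ and $t$.

Left tail rate functions at positive temperature are known for the KPZ equation \cite{Ts22,CC22}, the $q$-deformed polynuclear growth model \cite{DLMa,CMR26}, and the stochastic six vertex model \cite{DLMb}. These works start from identities, such as those of \cite{BG16,IMS22}, between a Laplace transform and a multiplicative functional of a point process. For the O'Connell-Yor polymer an identity of this kind is due to Imamura and Sasamoto \cite{IS16} (see also \cite{CC24}), but the measure in it is signed. Claeys and Mauersberger \cite{CM24} used the analogous signed measure to conjecture a rate function for the log-gamma polymer. We do not treat that model here.

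We avoid signed measures by using a matrix whose dimension is much larger than $N$. We obtain the polymer from a Brownian motion on triangular matrices, whose singular values are described by a GUE matrix with an external source, as in \cite{BJ02}. We then estimate the resulting matrix integral, for an arbitrary source, with an error that does not depend on the dimension. The hydrodynamic view of such integrals goes back to Matytsin \cite{Ma94} and Guionnet and Zeitouni \cite{GZ02}. The form of our solution was suggested by a conformal map of Claeys and Wang \cite{CW14} and by Biane's description of free convolution \cite{Bi97}. The verification uses only It\^o's formula and a residue computation.

\textbf{Notation.} We write $B_i(u,t)=B_i(t)-B_i(u)$ and $x_+=\max(x,0)$. The digamma function is $\Psi_0$, and $\Psi_k$ is its $k$th derivative. The open upper half plane is $\HH$. On $\HH$ we use the principal logarithm, and $\arccot$ takes values in $(0,\pi)$. A difference quotient with equal arguments is read as a derivative. We write $\alpha_n\sim\beta_n$ if $\alpha_n/\beta_n\to1$. The constant $C$ may change from line to line and is absolute unless stated otherwise.

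\section{Preliminaries and statement of results}

\subsection{Definition of the rate function and statement of results}

For $s,t>0$, put $\theta=\Psi_1^{-1}(t/s)$. By \cite{MO07}, $n^{-1}\log Z_{1,\lfloor ns\rfloor}(0,nt)$ converges almost surely to
\begin{align*}
\rho(s,t)=\min_{z>0}\{tz-s\Psi_0(z)\}=t\theta-s\Psi_0(\theta).
\end{align*}
For $c\in\R$, $a>0$ and $k\in\mathbb{Z}$, define $u_k$ and $p_k$ by
\begin{align}\label{ukdef}
u_k-\frac1\pi\arccot\frac{u_k}{\pi a}=c+k,\qquad p_k=u_k^2+\pi^2a^2+a.
\end{align}
The left side of the first equation increases with $u_k$, so there is exactly one solution, and $c+k<u_k<c+k+1$. Set
\begin{align*}
T(c,a)=\sum_{k=0}^\infty\frac1{p_k},\qquad U(c,a)=\lim_{K\to\infty}\Big(\sum_{k=0}^{K-1}\frac{u_k}{p_k}-\log K\Big).
\end{align*}
For $c>0$ these tend to $\Psi_1(c)$ and $-\Psi_0(c)$ as $a\downarrow0$. The system
\begin{align}\label{system}
sT(c,a)=t,\qquad tc+sU(c,a)=r
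\end{align}
is therefore a deformation of the equations that determine $\theta$ and $\rho(s,t)$. We prove the next result in Appendix \ref{sec:rate}.

\begin{proposition}\label{prop:rate}
For $r<\rho(s,t)$, the system \eqref{system} has a unique solution $(c,a)\in\R\times(0,\infty)$. It satisfies
\begin{align}\label{apriori}
a<s/t,\qquad (r-s-2\sqrt{st})/t\le c<\theta\le1+s/t.
\end{align}
Denote this value of $a$ by $a_{s,t}(r)$, and put $a_{s,t}(r)=0$ for $r\ge\rho(s,t)$. For fixed $t$, the function $a_{s,t}(r)$ is continuous in $(s,r)$. Locally uniformly in $s$,
\begin{align*}
a_{s,t}(r)\sim\frac{\rho(s,t)-r}{s|\Psi_2(\theta)|}\ \text{ as } r\uparrow\rho(s,t),\qquad a_{s,t}(r)\to\frac st\ \text{ as } r\to-\infty.
\end{align*}
\end{proposition}

The left tail rate function is
\begin{align}\label{Ldef}
L_{s,t}(x)=\int_x^\infty(r-x)\,a_{s,t}(r)\,dr.
\end{align}
It is twice continuously differentiable, with $L_{s,t}''=a_{s,t}$. It is strictly convex and strictly decreasing to the left of $\rho(s,t)$ and vanishes to the right. It satisfies $L_{ns,nt}(nx)=n^2L_{s,t}(x)$ for all $n>0$. Locally uniformly in $s$,
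\begin{align}\label{Lasymp}
L_{s,t}(x)\sim\frac{(\rho(s,t)-x)^3}{6s|\Psi_2(\theta)|}\ \text{ as }x\uparrow\rho(s,t),\qquad L_{s,t}(x)\sim\frac{sx^2}{2t}\ \text{ as }x\to-\infty.
\end{align}

\begin{theorem}\label{thm:tail}
Fix $s,t>0$, and let $x_n$ be any real sequence such that $n^{2/3}(\rho(s,t)-x_n)\to\infty$. Then
\begin{align*}
-\log\PP\big(\log Z_{1,\lfloor ns\rfloor}(0,nt)\le nx_n\big)\sim n^2L_{s,t}(x_n).
\end{align*}
\end{theorem}

The hypothesis says exactly that $nx_n$ leaves the Tracy-Widom window to the left. For example, let $\sigma^3=s|\Psi_2(\theta)|/2$ and $1\ll z_n\ll n^{2/3}$. Then the probability of falling below $n\rho(s,t)-z_n\sigma n^{1/3}$ is $\exp\{-(1+o(1))z_n^3/12\}$.

\begin{corollary}\label{cor:LDP}
Fix $s,t>0$. The laws of $n^{-1}\log Z_{1,\lfloor ns\rfloor}(0,nt)$ obey a large deviation principle with normalization $n^2$ and rate function $L_{s,t}$. For every $\mu>0$,
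\begin{align*}
\lim_{n\to\infty}\frac1{n^2}\log\EE\big[Z_{1,\lfloor ns\rfloor}(0,nt)^{-\mu n}\big]=\sup_{x\in\R}\{-\mu x-L_{s,t}(x)\}.
\end{align*}
\end{corollary}

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ with the following property. For all $N\in\mathbb{N}$, $t>0$ and $y\in\R$, with $\ell=\log(2+N+t+t^{-1}+|y|)$,
\begin{align*}
L_{N,t}(y+1)-C\ell\le-\log\PP\big(\log Z_{1,N}(0,t)\le y\big)\le L_{N,t}(y-C\ell)+C\ell.
\end{align*}
\end{theorem}

\begin{remark}
Two formal limits, which we neither prove nor use, give a check on the formula. As $t/s\to\infty$, only the term $k=0$ matters, and one recovers the left tail rate function of the largest GUE eigenvalue. As $t/s\to0$ with $a$ fixed, \eqref{system} reduces to $a=\pi^{-2}(\sqrt{1+\pi^2z}-1)$, where $z=(\rho(s,t)-r)/\sigma^3$. This is the second derivative of the rate function for the KPZ equation \cite{Ts22}.
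\end{remark}

\subsection{Definition of the matrix model and proof outline}\label{subsec:matrix}

Let $H(\cdot)$ be a $d\times d$ Hermitian Brownian motion with $\EE|H_{ij}(r)|^2=r$ for all $i,j$. Given $N,K\in\mathbb{N}$ and $t>0$, take $d=KN$. Let $\bx^*\in\R^d$ list each of the numbers $0,-t,\dots,-(K-1)t$ exactly $N$ times, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\diag(\bx^*)+H(t)$. With $\omega_j$ independent mean one exponential variables, independent of $H$, define
\begin{align*}
Y=\sum_{j=1}^d\omega_je^{\lambda_j}.
\end{align*}

\begin{proposition}\label{prop:coupling}
Let $M$ be an integer larger than an absolute constant. Suppose that $N,t,t^{-1}\le M$ and $K=M^{100}$. Then $Y$ and $Z_{1,N}(0,t)$ can be coupled so that
\begin{align*}
\PP\big(|\log Y-N\log K-\log Z_{1,N}(0,t)|>1\big)\le e^{-M^5}.
\end{align*}
\end{proposition}

This is proved in Section \ref{sec:coupling}. Integrating out the $\omega_j$ gives
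\begin{align}\label{laplace}
\EE\exp(-e^{-y}Y)=\EE\prod_{j=1}^d\frac1{1+e^{\lambda_j-y}}.
\end{align}
The left side is comparable to $\PP(\log Y\le y)$, and the right side to $\EE\exp\{-\sum_j(\lambda_j-y)_+\}$. Thus eigenvalues may lie above $y$, but they pay a linear penalty, whose total is of the same order $n^2$ as the Gaussian cost. In Section \ref{sec:HJ} we estimate this expectation with a slightly smoothed penalty. In Section \ref{sec:proofs} we identify the estimate with $L_{N,t}$ and deduce the theorems. A narrow range next to the Tracy-Widom window, where the error $C\ell$ is too large, is handled in Appendix \ref{sec:edge}.

\section{A Hamilton-Jacobi equation for the matrix model}\label{sec:HJ}

\subsection{Definitions and notation}

In this section $d\in\mathbb{N}$ and $\bx=(x_1,\dots,x_d)\in\R^d$ are arbitrary. For $\zeta=y+i\epsilon\in\HH$, our smoothed version of $(x-y)_+$ is
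\begin{align*}
f_\zeta(x)=\frac1\pi\Im\big[(x-\zeta)\log(\zeta-x)\big].
\end{align*}

Fix $t>0$ and a parameter $q=h+ib\in\HH$. For $\xi\in\R$, put
\begin{align*}
w(\xi)=\frac1\pi\arg(q-\xi),\qquad g(\xi)=\frac1{q-\xi},\qquad m(\xi)=\frac1{1+tw'(\xi)}.
\end{align*}
Since $w'=-\pi^{-1}\Im g>0$, the relation
\begin{align}\label{xxi}
x=\xi+tw(\xi)
\end{align}
defines a real analytic increasing bijection $x\mapsto\xi(x)$ of $\R$, with derivative $m$. We also use
\begin{align*}
\eta=h-\xi,\quad\kappa=tb/\pi,\quad\nu=b^2+\kappa,\quad Q=\eta^2+b^2,\quad P=\eta^2+\nu,
\end{align*}
so that
\begin{align}\label{algebra}
m=Q/P,\qquad mg=(\eta-ib)/P,\qquad\kappa\eta^2+b^2P=\nu Q.
\end{align}
A subscript $j$ means evaluation at $\xi_j=\xi(x_j)$. Define
\begin{align*}
S(\xi)=\sum_j\frac{m_j}{\xi-\xi_j},\qquad\sigma_0=\sum_j\frac1{P_j},\qquad\sigma_1=\sum_j\frac{\eta_j}{P_j},
\end{align*}
and
\begin{align*}
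\Theta(q)=q+tS(q)=h+t\sigma_1+ib(1-t\sigma_0).
\end{align*}
Note that the $\xi_j$ and $m_j$ depend on $q$. Differentiating \eqref{xxi} in $q$, with $x$ and $t$ fixed, gives
\begin{align}\label{deta}
d\eta=m\,dh+\frac{t\eta}{\pi P}\,db,\qquad d\xi=\frac t\pi\,\frac{b\,dh-\eta\,db}{P}.
\end{align}
We use \eqref{algebra} and \eqref{deta} to differentiate each term $(\eta_j-ib)/P_j$ of $S(q)$, and find
\begin{align}\label{jacobian}
\partial_h\Re\Theta=\partial_b\Im\Theta=A,\qquad\partial_h\Im\Theta=D,\qquad\partial_b\Re\Theta=-\frac{\nu}{b^2}D,
\end{align}
where
\begin{align*}
A=1+t\sum_j\frac{m_j(\nu-\eta_j^2)}{P_j^2},\qquad D=2tb\sum_j\frac{m_j\eta_j}{P_j^2}.
\end{align*}
Since $0<m_j<1$, we have $P_j+m_j(\nu-\eta_j^2)\ge\nu$, and so
\begin{align}\label{Abound}
A\ge1-t\sigma_0+t\nu\sum_jP_j^{-2}.
\end{align}
In particular $A>0$ wherever $\Im\Theta\ge0$.

\begin{lemma}\label{lem:q}
For each $\zeta=y+i\epsilon\in\HH$ there is a unique $q\in\HH$ with $\Theta(q)=\zeta$. It is a smooth function of $(\bx,t,\zeta)$, and it satisfies
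\begin{align*}
b>\epsilon,\qquad t\sigma_0<1,\qquad|q-\zeta|\le td/\epsilon,\qquad|\nabla_\zeta b|\le1/A.
\end{align*}
\end{lemma}

\begin{proof}
We have $\Im\Theta<b$ and $|\Theta-q|\le td/b$. For fixed $h$, the function $b\mapsto\Im\Theta$ therefore takes the value $\epsilon$ at some $b>\epsilon$. Its derivative $A$ is positive at every such point, so this $b=b(h)$ is unique and smooth in $h$. By \eqref{jacobian},
\begin{align}\label{alongcurve}
\frac{d}{dh}\Re\Theta(h+ib(h))=A+\frac{\nu D^2}{b^2A}>0.
\end{align}
Along this curve $\Re\Theta-h$ is bounded, so $\Re\Theta$ takes the value $y$ exactly once. The Jacobian determinant $A^2+\nu b^{-2}D^2$ is positive, which gives smoothness and
\begin{align*}
db=\frac{A\,d\epsilon-D\,dy}{A^2+\nu b^{-2}D^2}.
\end{align*}
The gradient bound follows because $\nu\ge b^2$.
\end{proof}

For any $q\in\HH$, define
\begin{align}\label{Phidef}
\Phi={}&\sum_j\Big\{\frac1\pi\Im\big[(\xi_j-\zeta)\log(q-\xi_j)\big]+\frac t2w_j^2+\frac{b-\epsilon}\pi\Big\}+\frac12\sum_{i,j}\log\frac{x_i-x_j}{\xi_i-\xi_j}\notag\\
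&+\frac{\Im[(q-\zeta)^3]}{6\pi t}-\frac1{2\pi^2}\int_\epsilon^b\frac{(r-\epsilon)^2}{r}\,dr.
\end{align}
The double sum includes the diagonal. Let $F(\bx,t,\zeta)$ be the value of $\Phi$ at the point $q$ given by Lemma \ref{lem:q}. It is smooth, and symmetric in $\bx$. The goal of this section is the following estimate.

\begin{theorem}\label{thm:matrix}
Let $\bx\in\R^d$, $t>0$ and $\zeta=y+i\epsilon\in\HH$. Then
\begin{align*}
\Big|\log\EE\,e^{-\operatorname{tr}f_\zeta(\diag(\bx)+H(t))}+F(\bx,t,\zeta)\Big|\le\frac12\log\Big(1+\frac t{\pi\epsilon}\Big).
\end{align*}
Moreover, $\partial_y^2F=(b-\epsilon)/(\pi t)$.
\end{theorem}

\subsection{Verifying the equation}

We first show that the dependence of $q$ on the other variables can be ignored.

\begin{lemma}\label{lem:frozen}
For any $q\in\HH$, write $\Theta(q)-\zeta=e_1+ie_2$. Then
\begin{align*}
\partial_h\Phi=\frac{e_1e_2}{\pi t},\qquad\partial_b\Phi=\frac{e_1^2-\nu b^{-2}e_2^2}{2\pi t}.
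\end{align*}
Consequently, the first and second derivatives of $F$ in $(\bx,t,y)$ equal those of $\Phi$ with $q$ held fixed.
\end{lemma}

\begin{proof}
Write $q-\zeta=\gamma+i\beta$, so that $e_1=\gamma+t\sigma_1$ and $e_2=\beta-tb\sigma_0$. All differentials below are taken in $q$.

Since $d\xi_j+t\,dw_j=0$, the $j$th term in the first sum of \eqref{Phidef} has differential $\pi^{-1}\Im[(q-\zeta)\,d\log(q-\xi_j)]$. By \eqref{algebra} and \eqref{deta},
\begin{align*}
d\log(q-\xi_j)=\frac{(\eta_j-ib)\,dh+(\nu/b+i\eta_j)\,db}{P_j}.
\end{align*}
The first sum therefore contributes
\begin{align*}
\frac1\pi\big[(\beta\sigma_1-\gamma b\sigma_0)\,dh+(\gamma\sigma_1+\beta\nu\sigma_0/b)\,db\big].
\end{align*}
The double sum contributes $\frac12\sum_{i,j}(d\xi_i-d\xi_j)/(\eta_i-\eta_j)$. As functions of $\eta$, the quantities $1/P$ and $\eta/P$ have difference quotients $-(\eta_i+\eta_j)/(P_iP_j)$ and $(\nu-\eta_i\eta_j)/(P_iP_j)$. By \eqref{deta}, the contribution is
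\begin{align*}
\frac t{2\pi}\big[-2b\sigma_0\sigma_1\,dh+(\sigma_1^2-\nu\sigma_0^2)\,db\big].
\end{align*}
The second line of \eqref{Phidef} contributes
\begin{align*}
\frac1{2\pi t}\big[2\beta\gamma\,dh+(\gamma^2-\nu b^{-2}\beta^2)\,db\big].
\end{align*}
Adding these three expressions gives the stated formulas. Both are quadratic in $(e_1,e_2)$, so $\nabla_q\Phi$ and all of its first derivatives vanish when $\Theta(q)=\zeta$. The chain rule gives the last claim.
\end{proof}

The generator of Dyson Brownian motion is
\begin{align*}
\mathcal{D}=\frac12\sum_i\partial_{x_i}^2+\sum_{i\ne j}\frac1{x_i-x_j}\,\partial_{x_i}.
\end{align*}

\begin{lemma}\label{lem:HJ}
If the $x_j$ are distinct, then
\begin{align*}
\partial_tF=\mathcal{D}F-\frac12|\nabla_{\bx}F|^2-\mathcal{E},\qquad\text{where}\quad|\mathcal{E}|\le\frac1{2(t+\pi\epsilon)}.
\end{align*}
\end{lemma}

\begin{proof}
Hold $q$ fixed at the solution of $\Theta(q)=\zeta$, as Lemma \ref{lem:frozen} allows. Put
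\begin{align*}
G(x)=\sum_j\frac1{x-x_j},\qquad S_0(\xi)=\sum_j\frac1{\xi-\xi_j},\qquad\psi(\xi)=-\frac1\pi\Im\big[(q-\zeta)g(\xi)\big].
\end{align*}
From $g-g_j=(\xi-\xi_j)gg_j$ we get $(m-m_j)/(\xi-\xi_j)=t\pi^{-1}mm_j\Im(gg_j)$ for real $\xi$. Summing over $j$ and using $tS(q)=\zeta-q$ yields
\begin{align}\label{key}
S=m(S_0-\psi).
\end{align}

\emph{Space derivatives.} Let $k(x,x')=\log\frac{x-x'}{\xi(x)-\xi(x')}$, a real analytic symmetric function. The $j$th term in the first sum of \eqref{Phidef} has $\xi_j$-derivative $w_j/m_j+\psi_j$. Hence $\partial_{x_i}F=v(x_i)$, where
\begin{align*}
v(x)=w+m\psi+\sum_j\partial_1k(x,x_j)=w+m\psi+G-mS_0
\end{align*}
is real analytic on $\R$. By \eqref{key},
\begin{align}\label{Gv}
G-v=S-w.
\end{align}
Differentiating once more gives $\partial_{x_i}^2F=v'(x_i)+\partial_1\partial_2k(x_i,x_i)$. With $v_i=v(x_i)$, it follows that $\mathcal{D}F-\frac12|\nabla_\bx F|^2=\mathcal{H}+\mathcal{E}$, where
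\begin{align*}
\mathcal{H}=\frac12\sum_{i,j}\frac{v_i-v_j}{x_i-x_j}-\frac12\sum_iv_i^2,\qquad\mathcal{E}=\frac12\sum_i\partial_1\partial_2k(x_i,x_i).
\end{align*}

\emph{The error term.} On the diagonal, $\partial_1\partial_2k$ equals $m^2/6$ times the Schwarzian derivative of $x$ with respect to $\xi$. Since $dx/d\xi=P/Q$, this gives
\begin{align*}
\partial_1\partial_2k(x,x)=\frac{\kappa(3\eta^2Q-b^2P)}{3P^4},
\end{align*}
which is at most $\kappa/P^2$ in absolute value. Using $P\ge\nu$ and $t\sigma_0<1$, we get
\begin{align*}
|\mathcal{E}|\le\frac{\kappa\sigma_0}{2\nu}\le\frac1{2(t+\pi b)}\le\frac1{2(t+\pi\epsilon)}.
\end{align*}

\emph{The main term.} It remains to show that $\mathcal{H}=\partial_tF$. Let $\Res$ denote the sum of the residues at the points $x_j$, or at the points $\xi_j$ in the coordinate $\xi$. We have
\begin{align*}
\Res G^3dx=0,\qquad\Res G^2v\,dx=\sum_{i,j}\frac{v_i-v_j}{x_i-x_j},\qquad\Res Gv^2dx=\sum_iv_i^2.
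\end{align*}
Together with \eqref{Gv} and $dx=d\xi/m$, this gives
\begin{align*}
-6\mathcal{H}=\Res(G-v)^3dx=\Res\frac{S^3}{m}\,d\xi-3\Res\frac{S^2w}{m}\,d\xi+3\sum_jw_j^2.
\end{align*}
The function
\begin{align*}
\frac{S^3}{m}=S^3\Big[1+\frac t{2\pi i}\Big(\frac1{\xi-q}-\frac1{\xi-\bar q}\Big)\Big]
\end{align*}
is rational and $O(\xi^{-3})$ at infinity. Its residues at the $\xi_j$ therefore sum to $-t\pi^{-1}\Im[S(q)^3]=\Im[(q-\zeta)^3]/(\pi t^2)$. By \eqref{key},
\begin{align*}
\Res\frac{S^2w}{m}\,d\xi=\Res mw(S_0-\psi)^2d\xi=\sum_{i,j}\frac{m_iw_i-m_jw_j}{\xi_i-\xi_j}-2\sum_jm_jw_j\psi_j.
\end{align*}
We conclude that
\begin{align*}
\mathcal{H}=-\sum_j\Big(\frac{w_j^2}2+m_jw_j\psi_j\Big)+\frac12\sum_{i,j}\frac{m_iw_i-m_jw_j}{\xi_i-\xi_j}-\frac{\Im[(q-\zeta)^3]}{6\pi t^2}.
\end{align*}
By \eqref{xxi}, $\partial_t\xi_j=-m_jw_j$. So these three terms are the $t$-derivatives of the first sum, the double sum, and the second line of \eqref{Phidef}, respectively.
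\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
The formula for $\partial_y^2F$ follows from Lemma \ref{lem:frozen}, because only the cubic term of \eqref{Phidef} is not affine in $y$.

By continuity, it is enough to prove the inequality when the $x_j$ are distinct. The eigenvalues $\lambda(r)$ of $\diag(\bx)+H(r)$ then form a non-colliding diffusion with generator $\mathcal{D}$. By It\^o's formula and Lemma \ref{lem:HJ},
\begin{align*}
\exp\Big\{-F(\lambda(r),t-r,\zeta)+\int_0^r\mathcal{E}(\lambda(r'),t-r')\,dr'\Big\},\qquad0\le r<t,
\end{align*}
is a local martingale. For a time argument $r\in(0,t]$, we have $|\xi_j-x_j|\le r$, $b>\epsilon$ and $|q-\zeta|\le rd/\epsilon$, and each quotient in the double sum of \eqref{Phidef} lies in $[1,1+r/(\pi\epsilon)]$. Hence $F(\bx,r,\zeta)\to\sum_jf_\zeta(x_j)$ locally uniformly in $\bx$ as $r\downarrow0$. The same bounds show that $|F(\bx,r,\zeta)|\le C'(1+|\bx|)$, with $C'$ depending on $d,t,\zeta$. The local martingale is thus dominated by an integrable random variable, and its expectation at time $t$ is $e^{-F(\bx,t,\zeta)}$. Finally, $\int_0^t|\mathcal{E}|\,dr\le\frac12\log(1+t/(\pi\epsilon))$.
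\end{proof}

\section{Coupling the polymer with the matrix model}\label{sec:coupling}

Fix $\alpha\in\R^d$. Let $W$ be a lower triangular matrix process with independent entries. The entries below the diagonal are complex Brownian motions with $\EE|W_{kl}(r)|^2=r$, and $W_{kk}(r)=\frac12\beta_k(r)+(\frac12\alpha_k+\frac18)r$ for standard real Brownian motions $\beta_k$. Let $V$ solve the It\^o equation $dV=(dW)V$ with $V(0)=I$. Then $V$ is lower triangular and $V_{kk}(r)^2=e^{\beta_k(r)+\alpha_kr}$. The next lemma is classical (compare \cite{BJ02}), and we include the short proof to fix the normalization.

\begin{lemma}\label{lem:triangular}
The logarithms of the eigenvalues of $V(t)^*V(t)$ have the same law as the eigenvalues of $t\diag(\alpha)+H(t)$.
\end{lemma}

\begin{proof}
By continuity we may take the $\alpha_k$ distinct. The Harish-Chandra--Itzykson--Zuber formula shows that the second law has density proportional to
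\begin{align}\label{density}
\prod_{i<j}(\lambda_i-\lambda_j)\,\det[e^{\alpha_k\lambda_j}]\,e^{-|\lambda|^2/(2t)}.
\end{align}
Put $\Sigma=V^*V$, and consider first the drift $\alpha^0_k=k-d$. It\^o's formula gives $d\Sigma=V^*(d\tilde H)V+\frac12\Sigma\,dr$ for a Hermitian Brownian motion $\tilde H$. So $\Sigma$ is the Brownian motion on positive definite matrices, up to a deterministic scalar factor. Its law is invariant under unitary conjugation, and its logarithmic eigenvalues solve
\begin{align*}
d\lambda_i=d\tilde\beta_i+\sum_{j\ne i}\frac{e^{\lambda_j}}{e^{\lambda_i}-e^{\lambda_j}}\,dr=d\tilde\beta_i+\partial_{\lambda_i}\log\big|\det[e^{\alpha^0_k\lambda_j}]\big|\,dr,
\end{align*}
with independent Brownian motions $\tilde\beta_i$. Their density at time $t$ is \eqref{density} with $\alpha=\alpha^0$; this is the heat kernel formula of \cite{Ga68}.

By Girsanov's theorem, changing the drift from $\alpha^0$ to $\alpha$ multiplies the law by a constant times $\prod_kV_{kk}(t)^{2(\alpha_k-\alpha^0_k)}$. Each $V_{kk}^2$ is a ratio of consecutive lower right principal minors of $\Sigma$. The Gelfand-Naimark formula \cite{GN57} states that the average of this product over unitary conjugations of $\Sigma$ is a constant times $\det[e^{\alpha_k\lambda_j}]/\det[e^{\alpha_k^0\lambda_j}]$. This gives \eqref{density}.
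\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Split $\{1,\dots,d\}$ into $N$ consecutive blocks of length $K$. On each block, let $\alpha$ take the values $1-K,\dots,-1,0$ in this order. Let $\phi$ be a standard complex Gaussian vector independent of $W$, and put $z=V\phi$. By Lemma \ref{lem:triangular} and the unitary invariance of $\phi$, we may take $Y=|z(t)|^2$.

\emph{Step 1: the block norms.} Let $R_i$ be the sum of $|z_k|^2$ over the $i$th block, and let $R_{<i}=\sum_{j<i}R_j$. It\^o's formula gives
\begin{align*}
d|z_k|^2=|z_k|^2d\beta_k+2\Re\sum_{l<k}\bar z_kz_l\,dW_{kl}+\Big[\big(\alpha_k+\tfrac12\big)|z_k|^2+\sum_{l<k}|z_l|^2\Big]dr.
\end{align*}
Sum this over block $i$. Exactly $-\alpha_k$ indices of the block exceed $k$, so the total drift is $\frac12R_i+KR_{<i}$. The martingale terms with both indices in the block have quadratic variation $R_i^2\,dr$, and the remaining ones have quadratic variation $2R_iR_{<i}\,dr$. These $2N$ martingales use disjoint sets of entries of $W$, so they are orthogonal. By L\'evy's theorem there are independent standard Brownian motions $B_1,\dots,B_N$ such that
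\begin{align*}
d(e^{-B_i}R_i)=K\,d\tau_i+d\mathcal{M}_i,\qquad d\langle\mathcal{M}_i\rangle=2e^{-B_i}R_i\,d\tau_i,
\end{align*}
where $\mathcal{M}_i$ is a local martingale and
\begin{align*}
\tau_i(r)=1+\int_0^re^{-B_i(r')}R_{<i}(r')\,dr'.
\end{align*}
After a time change, this is the equation for the squared norm of a standard Brownian motion in $\mathbb{C}^K$. Also, $R_i(0)$ has the law of that squared norm at time $1$. Enlarging the probability space if necessary, we can therefore write $R_i=e^{B_i}X_i(\tau_i)$, where each $X_i$ has the law of that squared norm on $[1,\infty)$. We use these $B_i$ to define $Z=Z_{1,N}(0,t)$.

\emph{Step 2: a good event.} Divide $[0,t]$ into $M^{20}$ intervals of length $\delta=tM^{-20}$, which we call cells. Consider the event that the following hold for all $i\le N$:
\begin{enumerate}
\item[(i)] $|B_i|\le M^4$ on $[0,t]$;
\item[(ii)] $B_i$ oscillates by at most $M^{-2}$ on each cell;
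\item[(iii)] $|X_i(r)/(Kr)-1|\le M^{-2}$ for $1\le r\le e^{M^6}$.
\end{enumerate}
By Gaussian tail bounds, (i) and (ii) fail with probability at most $CM^{21}e^{-M^7/C}$. For (iii), apply Doob's inequality to the exponentials of the martingale $X_i(r)-Kr$ on each interval $[e^j,e^{j+1}]$. The probability of failure is at most $CM^7e^{-KM^{-4}/C}$. So the event has probability at least $1-e^{-M^5}$, and we work on it from now on.

By (i), (iii) and induction on $i$, we have $\tau_i\le e^{M^6}$ and $R_{<i+1}\le e^{3iM^4}$ on $[0,t]$. Hence, for all $r\le t$, $R_i(r)$ lies within a factor $1\pm M^{-2}$ of
\begin{align*}
K\Big(e^{B_i(r)}+\sum_{j<i}\int_0^rR_j(r')e^{B_i(r',r)}\,dr'\Big).
\end{align*}
For nonempty $I\subseteq\{1,\dots,N\}$, let $Z_I$ be the partition function \eqref{Zdef} built from the $B_i$ with $i\in I$, taken in increasing order. Iterating the last estimate gives
\begin{align}\label{subsets}
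\log Y=\log\sum_IK^{|I|}Z_I+O(M^{-1}).
\end{align}

\emph{Step 3: the full set dominates.} Replace each $B_i$ by the step function that equals, on each cell, the value of $B_i$ at the left endpoint. Call the resulting partition functions $\bar Z_I$ and $\bar Z$. By (ii), $|\log Z_I-\log\bar Z_I|\le2/M$.

In $\bar Z_I$, the weight of a path depends only on which cells contain its jumps. The paths with $n_j$ jumps in cell $j$, for all $j$, have Lebesgue measure $\prod_j\delta^{n_j}/n_j!$. Turn such a class of paths into a class of paths on all $N$ levels as follows. Replace each jump from $i$ to $i'$ by $i'-i$ unit jumps in the same cell. Add $\min I-1$ jumps in the first cell and $N-\max I$ jumps in the last cell. For fixed $I$ this map is injective, and it preserves the weight. Each of the $N-|I|$ added jumps multiplies the measure by at least $\delta/N$. Therefore $\bar Z_I\le(N/\delta)^{N-|I|}\bar Z$, and
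\begin{align*}
K^NZ\le\sum_IK^{|I|}Z_I\le e^{4/M}(K+N/\delta)^NZ.
\end{align*}
Since $N/\delta\le M^{22}$, this and \eqref{subsets} give $\log Y=N\log K+\log Z+O(M^{-1})$.
\end{proof}

\section{The left tail and the LDP}\label{sec:proofs}

Until the end of the proof of Theorem \ref{thm:finite}, $M$ is an integer larger than an absolute constant, $N,t,t^{-1}\le M$, $K=M^{100}$, $d=KN$ and $\epsilon=1/d$. We write
\begin{align*}
\bar y=y+N\log K,\qquad\mathcal{F}(y)=F(\bx^*,t,\bar y+i\epsilon),\qquad\pi_{N,t}(y)=\PP(\log Z_{1,N}(0,t)\le y).
\end{align*}
For nonnegative $\alpha$ and $\beta$, the notation $\alpha\lesssim\beta$ means that $\alpha\le M^C(\beta+e^{-M^5})$. This relation is transitive, up to a change of $C$.

\begin{lemma}\label{lem:sandwich}
For $|y|\le4M$, we have $\pi_{N,t}(y-1)\lesssim e^{-\mathcal{F}(y)}\lesssim\pi_{N,t}(y+C\log M)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\EE\exp\{-\sum_j(\lambda_j-\bar y)_+\}$. For $z=\lambda-\bar y$,
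\begin{align*}
f_{\bar y+i\epsilon}(\lambda)-z_+=-\frac{|z|}\pi\arctan\frac\epsilon{|z|}-\frac\epsilon\pi\log|z+i\epsilon|,
\end{align*}
which is at most $\epsilon(1+\log(d+|z|))$ in absolute value. Summing over the eigenvalues gives
\begin{align*}
\exp\Big|\sum_jf_{\bar y+i\epsilon}(\lambda_j)-\sum_j(\lambda_j-\bar y)_+\Big|\le M^C(1+\|H(t)\|).
\end{align*}
By Gaussian tail bounds, the event $\|H(t)\|>M^C$ contributes at most $e^{-M^5}$ to $\EE(1+\|H(t)\|)$ if $C$ is large enough. The error in Theorem \ref{thm:matrix} is at most $C\log M$. Hence $\Lambda\lesssim e^{-\mathcal{F}(y)}\lesssim\Lambda$.

Next, $e^{z_+}\le1+e^z$ and $1+e^z/d\le(1+1/d)e^{z_+}$. So \eqref{laplace} gives
\begin{align*}
\EE\exp(-e^{-\bar y}Y)\le\Lambda\le e\,\EE\exp(-e^{-\bar y}Y/d).
\end{align*}
The left side is at least $e^{-1}\PP(Y\le e^{\bar y})$. The expectation on the right is at most $\PP(Y\le dM^5e^{\bar y})+e^{-M^5}$. Proposition \ref{prop:coupling} now gives the result.
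\end{proof}

\begin{lemma}\label{lem:identify}
For $|y|\le4M$, we have $|\mathcal{F}(y)-L_{N,t}(y)|\le C\log M$.
\end{lemma}

\begin{proof}
Take $\bx=\bx^*$ and write $q=t(c+i\pi a)$. For $x_j=-kt$, equation \eqref{xxi} is the first equation of \eqref{ukdef}, with $\eta_j=tu_k$ and $P_j=t^2p_k$. Thus
\begin{align}\label{Thetastring}
\Theta=tc+N\sum_{k=0}^{K-1}\frac{u_k}{p_k}+i\pi a\Big(t-N\sum_{k=0}^{K-1}\frac1{p_k}\Big).
\end{align}
For $\zeta\in\HH$, let $\hat a(\zeta)$ be the value of $a$ at the solution of $\Theta=\zeta$. By Theorem \ref{thm:matrix}, $\mathcal{F}''(y)=\hat a(\bar y+i\epsilon)-\epsilon/(\pi t)$.

\emph{Step 1: a modulus of continuity for $\hat a$.} If $t\sigma_0\le\frac12$, then $A\ge\frac12$ by \eqref{Abound}. Otherwise $\sum_{k<K}p_k^{-1}\ge t/(2N)\ge1/(2M^2)$. Let $p_*=\min_{k<K}p_k$. Since $p_k\ge\max(p_*,u_k^2)$ and $u_k\in(c+k,c+k+1)$, the same sum is at most $C(p_*^{-1}+p_*^{-1/2})$. Hence $p_*\le CM^4$, and \eqref{Abound} gives $A\ge Na/(tp_*^2)\ge a/(CM^9)$. In both cases Lemma \ref{lem:q} yields $|\nabla\hat a|\le CM^{10}\max(1,1/\hat a)$. So $\int_0^{\hat a(\zeta)}\min(1,r)\,dr$ is $CM^{10}$-Lipschitz on $\HH$. It follows that
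\begin{align}\label{modulus}
|\hat a(\zeta)-\hat a(\zeta')|\le CM^{-5}\qquad\text{whenever }|\zeta-\zeta'|\le M^{-20}.
\end{align}

\emph{Step 2: second derivatives.} Let $|y|\le4M$. Suppose first that $y<\rho(N,t)$, and let $(c,a)$ solve \eqref{system} with $s=N$ and $r=y$. By \eqref{apriori}, $|c|,a\le CM^2$. For $k\ge K$ we then have $1/p_k=O(k^{-2})$ and $u_k/p_k=1/k+O(M^2k^{-2})$. Let $\zeta'$ be the value of \eqref{Thetastring} at this $(c,a)$. Then
\begin{align*}
\Im\zeta'=\pi aN\sum_{k\ge K}p_k^{-1}>0,\qquad\zeta'=\bar y+O(M^3/K).
\end{align*}
By the uniqueness in Lemma \ref{lem:q}, $\hat a(\zeta')=a_{N,t}(y)$.

Now suppose that $y\ge\rho(N,t)$. Choose $c\ge\Psi_1^{-1}(t/N)$ with $tc-N\Psi_0(c)=y$. Since $\Psi_0(c)\le2\sqrt c$, we have $c\le CM^4$. For every $a>0$ we have $\sum_kp_k^{-1}<\Psi_1(c)\le t/N$, so \eqref{Thetastring} lies in $\HH$. As $a\downarrow0$, it tends to $y+N\Psi_0(c+K)=\bar y+O(M^5/K)$. So there are points $\zeta'\in\HH$ within $CM^5/K$ of $\bar y$ at which $\hat a$ is arbitrarily small.

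In both cases, \eqref{modulus} gives
\begin{align}\label{second}
|\mathcal{F}''(y)-L_{N,t}''(y)|\le CM^{-5}\qquad\text{for }|y|\le4M.
\end{align}

\emph{Step 3: constants of integration.} We have $\rho(N,t)\le t-N\Psi_0(1)\le2M$, so $L_{N,t}$ vanishes on $[2M,\infty)$. Also $\EE Z_{1,N}(0,t)=e^{t/2}t^{N-1}/(N-1)!\le e^{3M/2}$, so $\pi_{N,t}\ge\frac12$ on $[2M,\infty)$. By Lemma \ref{lem:sandwich}, $|\mathcal{F}-L_{N,t}|\le C\log M$ at the two points $3M$ and $4M$. The bound \eqref{second} extends this to all of $[-4M,4M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose an integer $M$, as large as the preceding lemmas require, with $N,t,t^{-1},|y|\le M$ and $\log M\le C\ell$. Lemmas \ref{lem:sandwich} and \ref{lem:identify} give
\begin{align*}
e^{-L_{N,t}(y-C\log M)}\lesssim\pi_{N,t}(y)\lesssim e^{-L_{N,t}(y+1)}.
\end{align*}
Since $a_{N,t}\le M^2$ and $\rho(N,t)\le2M$, we have $L_{N,t}\le8M^4$ on $[-2M,\infty)$. The terms $e^{-M^5}$ implicit in $\lesssim$ can therefore be absorbed. Taking logarithms, and using that $L_{N,t}$ is nonincreasing, gives the theorem.
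\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $\Delta_n=\rho(s,t)-x_n$. It is enough to show that every subsequence has a further subsequence along which the conclusion holds. If $n^{2/3}\Delta_n\le(\log n)^{3/8}$ along a subsequence, we use Lemma \ref{lem:edge} and \eqref{Lasymp}. So we may assume that $n^{2/3}\Delta_n>(\log n)^{3/8}$ and that $\Delta_n$ converges in $[0,\infty]$.

Apply Theorem \ref{thm:finite} with $N=\lfloor ns\rfloor$, time $nt$, and $y=nx_n$. Then $\ell=O(\log n+\log(1+\Delta_n))$, so
\begin{align*}
\ell=o(n\Delta_n)\qquad\text{and}\qquad\ell=o\big(n^2\min(\Delta_n^3,\Delta_n^2)\big).
\end{align*}
Let $s_n=N/n$, and note that $\rho(s_n,t)=\rho(s,t)+O(1/n)$. Both bounds in Theorem \ref{thm:finite} have the form $n^2L_{s_n,t}(x_n')+O(\ell)$, where $\rho(s_n,t)-x_n'\sim\Delta_n$. We have $L_{s_n,t}(x'_n)\sim L_{s,t}(x_n)$. This follows from \eqref{Lasymp} if $\Delta_n$ tends to $0$ or $\infty$, and from joint continuity otherwise. Finally, $L_{s,t}(x_n)$ is of order $\min(\Delta_n^3,\Delta_n^2)$, so the term $O(\ell)$ is negligible.
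\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LDP}]
Write $Z=Z_{1,\lfloor ns\rfloor}(0,nt)$ and $\rho=\rho(s,t)$. Theorem \ref{thm:tail} gives $n^{-2}\log\PP(\log Z\le nx)\to-L_{s,t}(x)$ for $x<\rho$. Because $L_{s,t}$ is continuous and nonincreasing and vanishes on $[\rho,\infty)$, this implies the upper bound for closed sets. Because it is strictly decreasing on $(-\infty,\rho)$, we also get the lower bound at each point $x<\rho$. At points $x\ge\rho$ the lower bound follows from \cite{Jan15}, where a large deviation principle with normalization $n$ is proved with a rate function that is finite on $[\rho,\infty)$.

For the moments, write
\begin{align*}
\EE Z^{-\mu n}=\mu n^2\int_\R e^{-\mu n^2x}\,\PP(\log Z\le nx)\,dx.
\end{align*}
Theorem \ref{thm:tail} allows arbitrary sequences, so its asymptotics are uniform over $x\le\rho-\delta$ for each $\delta>0$. The range $x>\rho-\delta$ contributes at most $e^{-\mu n^2(\rho-\delta)}$. Since $L_{s,t}$ grows quadratically, Laplace's method applies, and we then let $\delta\downarrow0$.
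\end{proof}

\begin{appendices}

\section{Existence and structure of the rate function}\label{sec:rate}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
\emph{Step 1: a summation formula.} We claim that
\begin{align}\label{poisson}
\sum_{k\in\mathbb{Z}}p_k^{-1}=a^{-1}.
\end{align}
Regard $u$ and $p$ in \eqref{ukdef} as functions of the real variable $\lambda=c+k$, and put $w=u-\lambda\in(0,1)$. Then $\lambda=\pi a\cot\pi w-w$ and $d\lambda/dw=-p/a$. For $j\in\mathbb{Z}$, it follows that
\begin{align*}
\int_\R\frac a{p(\lambda)}\,e^{-2\pi ij\lambda}\,d\lambda=\int_0^1e^{2\pi ij(w-\pi a\cot\pi w)}\,dw.
\end{align*}
For $j\ge1$ the last integrand is $1$-periodic and holomorphic on $\HH$, where it is bounded by $e^{-2\pi j\Im w}$. So the integral vanishes for $j\ge1$, and by conjugation for $j\le-1$. It equals $1$ for $j=0$. These integrals are the Fourier coefficients of the continuous periodic function $c\mapsto\sum_{k\in\mathbb{Z}}a/p_k$, which proves \eqref{poisson}.

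In particular $T(c,a)<1/a$. If $c<0$, then $|u_{-k}|>|c|+k-1$ for $k\ge1$. Hence any solution of $sT=t$ satisfies
\begin{align}\label{abounds}
a<s/t,\qquad\text{and}\qquad1/a\le t/s+\Psi_1(|c|)\quad\text{if }c<0.
\end{align}

\emph{Step 2: the first equation.} The function $tc+sU+i\pi a(t-sT)$ is obtained from \eqref{Thetastring} by replacing $N$ with $s$, subtracting $s\log K$, and letting $K\to\infty$. The differentiated series converge locally uniformly. So \eqref{jacobian}, \eqref{Abound} and \eqref{alongcurve} remain valid for this function. In particular, $\partial_a[a(t-sT)]>0$ at every solution of $sT=t$, and each $c$ admits at most one solution $a$.

For $c>0$ we have $T<\Psi_1(c)$, so there is no solution if $c\ge\theta$. As $a\downarrow0$, $T\to\Psi_1(c)$ if $c>0$. If $c\le0$, then $T\to\infty$, because $u_k\to0$ for the $k\ge0$ with $c+k\in(-1,0]$. As $a\to\infty$, $T\to0$. So for each $c<\theta$ there is exactly one solution $a(c)$, and it is smooth in $(s,c)$. By \eqref{alongcurve}, $r(c)=tc+sU(c,a(c))$ has a positive derivative in $c$.

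\emph{Step 3: the limit $c\uparrow\theta$.} Here $a(c)\to0$, locally uniformly in $s$, because a positive limit point would give a solution with $c=\theta$. For $c$ in a compact subset of $(0,\infty)$ and small $a$,
\begin{align*}
u_k=c+k+\frac a{c+k}+O\Big(\frac{a^2}{(c+k)^3}\Big).
\end{align*}
This gives $T=\Psi_1(c)+O(a)$ and $U=-\Psi_0(c)+a\Psi_2(c)+O(a^2)$. The first expansion forces $c=\theta+O(a)$. Since $\theta$ minimizes $tc-s\Psi_0(c)$, the second then yields
\begin{align}\label{edgeexp}
r(c)=\rho(s,t)-s|\Psi_2(\theta)|\,a+O(a^2).
\end{align}

\emph{Step 4: the limit $c\to-\infty$.} We bound $U$ from above when $sT=t$. The terms with $c+k\le-1$ are negative. There are at most two terms with $c+k\in(-1,1]$, and each is at most $p_k^{-1/2}\le\sqrt{t/s}$. Every other term is at most $1/(c+k)$, so together with $-\log K$ these contribute at most $-\Psi_0(1)<1$ in the limit. Therefore
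\begin{align*}
r(c)\le tc+s+2\sqrt{st}.
\end{align*}

It follows that $r(\cdot)$ is an increasing bijection from $(-\infty,\theta)$ onto $(-\infty,\rho(s,t))$. This proves existence and uniqueness. It also proves \eqref{apriori}, since $\Psi_1(z)<1/(z-1)$ for $z>1$ implies $\theta\le1+s/t$. The function $r(c)$ is increasing in $c$ and continuous in $(s,c)$, so its inverse is continuous in $(s,r)$. For the same reason, and locally uniformly in $s$, $r\uparrow\rho(s,t)$ forces $c\uparrow\theta$ and $r\to-\infty$ forces $c\to-\infty$. The two asymptotic statements, and continuity at $r=\rho(s,t)$, now follow from \eqref{edgeexp} and \eqref{abounds}.
\end{proof}

\section{An estimate near the Tracy-Widom window}\label{sec:edge}

In this appendix, constants may depend on $s$ and $t$. We use three known facts. First, the eigenvalues of $\tau\diag(\alpha)+H(\tau)$ form a determinantal point process \cite{BH97,Jo01} with kernel
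\begin{align}\label{BHkernel}
\frac1{(2\pi i)^2}\oint du\int dv\,\frac{\mathcal{W}(v)}{\mathcal{W}(u)}\,\frac{e^{-v\lambda+u\lambda'}}{v-u},\qquad\mathcal{W}(z)=e^{\tau z^2/2}\prod_j(z-\alpha_j).
\end{align}
Here the $u$-contour encloses the $\alpha_j$, and the $v$-contour is a vertical line to its right. Second, let $\mathcal{A}$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(r+r'-x)$. The Tracy-Widom distribution function is $F_2(-x)=\det(1-\mathcal{A}^2)$, and $\log F_2(-x)\sim-x^3/12$ as $x\to\infty$ \cite{TW94,DIK08}. Third, the top eigenvalue of the Airy kernel operator $\mathcal{A}^2$ satisfies $\log(1-\|\mathcal{A}^2\|)\sim-\frac{2\sqrt2}3x^{3/2}$ as $x\to\infty$ \cite{Bo16}.

\begin{lemma}\label{lem:edge}
Fix $s,t>0$. Suppose that $n^{2/3}\Delta_n\to\infty$ and $n^{2/3}\Delta_n\le(\log n)^{3/8}$. Then
\begin{align*}
-\log\PP\big(\log Z_{1,\lfloor ns\rfloor}(0,nt)\le n(\rho(s,t)-\Delta_n)\big)\sim\frac{n^2\Delta_n^3}{6s|\Psi_2(\theta)|}.
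\end{align*}
\end{lemma}

\begin{proof}
Use the matrix model of subsection \ref{subsec:matrix} with $N=\lfloor ns\rfloor$, time $nt$, $M=n^2$ and $K=M^{100}$. Define $\theta_n>0$, $E_n$ and $\varsigma>0$ by
\begin{align*}
\sum_{k<K}\frac N{(\theta_n+k)^2}=nt,\qquad E_n=nt\theta_n+\sum_{k<K}\frac N{\theta_n+k},\qquad\varsigma^3=\sum_{k<K}\frac N{(\theta_n+k)^3},
\end{align*}
where the sums start at $k=0$. Then $\theta_n\to\theta$, $E_n=n\rho(s,t)+N\log K+O(1)$, and $\varsigma^3\sim ns|\Psi_2(\theta)|/2$. We first show that, uniformly for $1\le x\le(\log n)^{2/5}$,
\begin{align}\label{ratio}
\PP\big(\max_j\lambda_j\le E_n-x\varsigma\big)\sim F_2(-x).
\end{align}

Put $\varphi(z)=\log(1+z)-z+z^2/2$ and
\begin{align*}
G_n(w)=N\sum_{k<K}\varphi\Big(\frac w{\varsigma(\theta_n+k)}\Big),
\end{align*}
so that $\mathcal{W}(\theta_n+w/\varsigma)=\mathcal{W}(\theta_n)e^{E_nw/\varsigma+G_n(w)}$. Let $\Gamma_+$ consist of the rays $\arg w=\pm\pi/3$, with the tip cut off along the line $\Re w=1$. Let $\Gamma_-$ consist of the rays $\arg w=\pm4\pi/5$, with the tip cut off along $\Re w=-1$. Orient both upward, and set
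\begin{align*}
A_\pm(r)=\frac1{2\pi i}\int_{\Gamma_\pm}e^{\pm(G_n(w)-wr)}\,dw.
\end{align*}
The Gaussian factor in $\mathcal{W}$ lets us deform the contours in \eqref{BHkernel} to $\theta_n+\Gamma_\pm/\varsigma$. After rescaling and conjugating the kernel, the left side of \eqref{ratio} equals $\det(1-\mathcal{A}_+\mathcal{A}_-)$, where $\mathcal{A}_\pm$ has kernel $A_\pm(r+r'-x)$ on $L^2(0,\infty)$.

Along a ray,
\begin{align*}
\frac d{d\varrho}\Re\varphi(\varrho e^{i\vartheta})=\frac{\varrho^2(\cos3\vartheta+\varrho\cos2\vartheta)}{|1+\varrho e^{i\vartheta}|^2}.
\end{align*}
Both cosines are negative at $\vartheta=\pi/3$ and positive at $\vartheta=4\pi/5$. So every term of $\pm\Re G_n$ is negative on the rays of $\Gamma_\pm$, and the term $k=0$ gives $\pm\Re G_n(w)\le C-|w|^2/C$ on $\Gamma_\pm$. Also $|\varphi(z)-z^3/3|\le C|z|^4$ on these rays and near $0$, so $|G_n(w)-w^3/3|\le Cn^{-1/3}|w|^4$ on $\Gamma_\pm$. Replacing $G_n$ by $w^3/3$ turns both $A_+$ and $A_-$ into $\Ai$. Since $|e^{\mp wr}|\le e^{-r+x|w|}$ for $w\in\Gamma_\pm$ and $r\ge-x$, we obtain
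\begin{align*}
|A_\pm(r)-\Ai(r)|\le n^{-1/3}e^{Cx^2-r}\qquad\text{for }r\ge-x.
\end{align*}
The operators $\mathcal{A}_\pm-\mathcal{A}$ thus have Hilbert-Schmidt norm at most $n^{-1/3}e^{Cx^2}$, while $\mathcal{A}$ has Hilbert-Schmidt norm at most $e^{Cx^2}$. By the third fact above,
\begin{align*}
\big\|(1-\mathcal{A}^2)^{-1}(\mathcal{A}_+\mathcal{A}_--\mathcal{A}^2)\big\|_{\mathrm{tr}}\le n^{-1/3}e^{Cx^2}\to0.
\end{align*}
Hence the ratio of the two determinants tends to $1$, which proves \eqref{ratio}.

Finally, $Y/e^{\max_j\lambda_j}$ lies between $\min_j\omega_j$ and $\sum_j\omega_j$, and $d$ is polynomial in $n$. Together with Proposition \ref{prop:coupling}, this gives
\begin{align*}
\big|\log Z_{1,N}(0,nt)+N\log K-\max_j\lambda_j\big|\le n^{1/4}+1
\end{align*}
outside an event of probability at most $e^{-n^{1/5}}$, for large $n$. This probability is negligible compared with $F_2(-x)$ in the range of \eqref{ratio}, and $n^{1/4}=o(\varsigma)$. Applying \eqref{ratio} with $x=n\Delta_n/\varsigma\pm1$ and using $\log F_2(-x)\sim-x^3/12$ proves the lemma.
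\end{proof}

\end{appendices}

\end{document}
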